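# Sharp blow-up exponents for the wave equation with interior and boundary damping and sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove finite-time blow-up for the wave equation with a boundary source and nonlinear boundary damping when there is no interior source. This solves an open problem stated by Vitillaro. We also prove that boundary damping of arbitrarily high order cannot prevent blow-up caused by an interior source, which confirms a conjecture of Fiscella and Vitillaro. Finally, for the model with both sources and both dampings, we determine exactly which exponents allow blow-up. The proofs combine the Georgiev–Todorova functional with a nonlinear boundary-layer multiplier.

## 1. Introduction

Write $g_k(z)=|z|^{k-2}z$. We study

$$
\begin{cases}
u_{tt}-\Delta u+\alpha\, g_m(u_t)=\gamma\, g_p(u)&\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\Gamma_0,\\
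\partial_\nu u+\kappa u+\beta\, g_\mu(u_t)=\delta\, g_q(u)&\text{on }(0,T)\times\Gamma_1,\\
(u,u_t)(0)=(u_0,u_1).
\end{cases}\tag{1.1}
$$

Here $\Omega\subset\mathbb R^n$, $n\ge1$, is a bounded connected Lipschitz domain. Its boundary $\Gamma$ is the disjoint union of $\Gamma_0$ and a nonempty relatively open set $\Gamma_1$. The constants $\alpha,\beta,\gamma,\delta,\kappa$ are nonnegative, and either $\kappa>0$ or $\Gamma_0$ has positive surface measure.

We assume $m,\mu\in(1,\infty)$, $p,q\in[2,\infty)$, and

$$p\le\frac{2n}{n-2},\qquad q\le\frac{2(n-1)}{n-2}\qquad\text{if }n\ge3.$$

This is the range in which the energy is finite on $H^1\times L^2$. **If one of $\alpha,\beta,\gamma,\delta$ vanishes, the corresponding exponent is set equal to $2$.** Define

$$p_c=\max\{2,m\},\qquad q_c=\max\Big\{2,\ \mu,\ 1+\frac m2\Big\}.$$

### 1.1. Previous results

For the Dirichlet problem, Georgiev and Todorova [8] showed that $p=m$ separates global existence from blow-up. Levine and Serrin [11] gave an abstract version of the blow-up theorem. For (1.1), the best results I know are the following; see the survey in [18, §1].

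**Global existence** is known for $p\le p_c$ and $q\le\max\{2,\mu\}$, within the range of the local theory [3, 5, 16].

**Boundary source only** ($\gamma=0$). For linear damping, Levine's concavity method [10] gives blow-up. For nonlinear damping, blow-up has been claimed by Zhang–Hu and by Ha, but Vitillaro [18, §1.4] identifies gaps in those proofs. He writes that, to his understanding, the arguments of [8, 11] cannot be adapted to this case. He calls it "a challenging open problem" to prove blow-up.

**Interior source only** ($\delta=0$). Following [17], blow-up was proved under the condition $\mu<1+p/2$. Bociu and Lasiecka [2] treated negative energy, and Fiscella and Vitillaro [7] treated unstable data below the depth of the potential well. The condition on $\mu$ has been dropped only for $n=1$, on sufficiently long intervals, by Feng, Li and Zhi [6] (see also [13]). Fiscella and Vitillaro [7, §1] conjecture that the same phenomenon occurs in higher dimensions.

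**Both sources.** Blow-up is known for $p>p_c$, $q>2$ and $\mu<\max\{q,1+p/2\}$; see [2, 4] and the discussion in [18, §1.4].

### 1.2. New results

Let $V=\{v\in H^1(\Omega):v|_{\Gamma_0}=0\}$. Write $\|\cdot\|_k$ and $\|\cdot\|_{k,\Gamma}$ for the norms of $L^k(\Omega)$ and $L^k(\Gamma_1)$, and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. Put

$$a(v,w)=\int_\Omega\nabla v\cdot\nabla w+\kappa\int_{\Gamma_1}vw,\qquad A(v)=a(v,v),$$

$$S_\Omega(v)=\gamma\|v\|_p^p,\qquad S_\Gamma(v)=\delta\|v\|_{q,\Gamma}^q,\qquad S=S_\Omega+S_\Gamma .$$

The norm $A^{1/2}$ is equivalent to the $H^1$ norm on $V$. Along a solution we omit the argument $u(t)$ and set $K=\|u_t\|_2^2$. The energy is

$$E=\tfrac12K+\tfrac12A-\tfrac1pS_\Omega-\tfrac1qS_\Gamma .$$

If there is exactly one source, with exponent $k>2$, let $C_*$ be the best constant in $S\le C_*A^{k/2}$ on $V$, and put

$$A_*=C_*^{-2/(k-2)},\qquad E_*=\big(\tfrac12-\tfrac1k\big)A_* .$$

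Thus $E_*>0$ is the depth of the Payne–Sattinger potential well [14]. Data in $V\times L^2(\Omega)$ are called *unstable* if $E(0)<E_*$ and $S(u_0)>A(u_0)$. All data of negative energy are unstable.

Weak solutions are defined in §2.

**Theorem 1 (boundary source).** *Let $\gamma=0$ and $q>q_c$. Every weak solution on $[0,T)$ with unstable data has $T<\infty$. If $E(0)<0$, then $T\le C|E(0)|^{-\sigma}$, where $C$ is independent of the data and*

$$\sigma=\min\Big\{\frac{q-2}{2q-2},\ \frac{2q-2-m}{(2q-2)(m-1)},\ \frac{q-\mu}{q(\mu-1)}\Big\}.$$

Without interior damping the hypothesis reads $q>\max\{2,\mu\}$. This is the exact complement of the known global existence condition.

**Theorem 2 (interior source).** *Let $\delta=0$ and $p>p_c$, and let $\mu\in(1,\infty)$ be arbitrary. Every weak solution on $[0,T)$ with unstable data has $T<\infty$.*

**Theorem 3 (classification).** *Let $\alpha,\beta,\gamma,\delta\ge0$ be arbitrary.*

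1. *If $p\le p_c$ and $q\le q_c$, then every weak solution satisfies $K+A\le Ce^{Ct}$, with $C$ depending on the data.*
2. *If $p>p_c$ or $q>q_c$, there are Lipschitz functions $u_0^N\in V$ and numbers $T_N\to0$ such that every weak solution on $[0,T)$ with data $(u_0^N,0)$ has $T\le T_N$.*

Part 1 also enlarges the known global existence range: interior damping alone suppresses blow-up from a boundary source once $m\ge2q-2$.

These theorems apply to all weak solutions and use no uniqueness. We do not prove new local existence results. Wherever the local theory provides a maximal solution with the usual continuation alternative, Theorem 3(1) gives global existence, and the other statements give blow-up of the energy norm.

For the local theory see [3, 5, 7, 16, 17]. For instance, [16] treats regular domains with $\alpha=\gamma=0$, and for $n=3$ gives local solutions when $q<4$ and $\mu>4/(5-q)$. The pair $(\mu,q)=(3,7/2)$ satisfies this condition and that of Theorem 1.

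### 1.3. Method

We start from the functional

$$H^{1-\sigma}+\varepsilon(u_t,u),\qquad H=\text{const}-E .$$

It is due to Georgiev and Todorova, and it is the key to the work of Guo, Rammaha and Sakuntasathien [9] on viscoelasticity. Since $H'$ is the dissipation, the first term absorbs the damping terms produced by the second.

This requires the source to control $u$ in $L^2(\Omega)$ and in the norms of the dampings, with a gain in the exponent. That control can fail when the source acts only on $\Gamma_1$ or only in $\Omega$. We therefore split $u$ into a boundary-layer part

$$Pu=\chi\big(\operatorname{dist}(x,\Gamma)\,|u|^\theta\big)\,u$$

and a remainder. The width of the layer depends on the local size of $u$. The multiplier is $Pu$ for a boundary source and $u-Pu$ for an interior source. A nonlinear Hardy inequality and a logarithmic cutoff $\chi$ make the error terms small.

Theorem 2 also needs a monotonicity formula, which is proved in §5.

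## 2. Preliminaries

A *weak solution* on $[0,T)$ is a function $u\in C([0,T);V)\cap C^1([0,T);L^2(\Omega))$ with the prescribed data and the following three properties, as in [7].

**(i)** Locally in time, $\alpha u_t\in L^m$ on $[0,T)\times\Omega$. If $\beta>0$, the trace of $u$ has a time derivative, also written $u_t$, that belongs locally in time to $L^\mu$ on $[0,T)\times\Gamma_1$.

**(ii)** The energy identity holds:

$$E(t)+\int_0^tD=E(0),\qquad D=\alpha\|u_t\|_m^m+\beta\|u_t\|_{\mu,\Gamma}^\mu .$$

**(iii)** Call $\phi\in C([t_0,t_1];V)\cap C^1([t_0,t_1];L^2(\Omega))$ *admissible* if $\alpha\phi\in L^m$ and $\beta\phi|_{\Gamma_1}\in L^\mu$ in space-time. For such $\phi$, with $0\le t_0<t_1<T$, the function $(u_t,\phi)$ is absolutely continuous and

$$\frac d{dt}(u_t,\phi)=Q(\phi)-\alpha\int_\Omega g_m(u_t)\phi-\beta\int_{\Gamma_1}g_\mu(u_t)\phi,\tag{2.1}$$

where

$$Q(\phi)=(u_t,\phi_t)-a(u,\phi)+\gamma\int_\Omega g_p(u)\phi+\delta\int_{\Gamma_1}g_q(u)\phi .$$

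If $k\ge2$ and $H^1(\Omega)\subset L^{2k-2}(\Omega)$, the $W^{1,1}$ trace theorem applied to $|v|^k$ gives

$$\|v\|_{k,\Gamma}^k\le C\|v\|_{2k-2}^{k-1}A(v)^{1/2},\qquad v\in V.\tag{2.2}$$

This applies to $k=2$, to $k=q$, and to

$$k=b:=1+p/2 .$$

For a constant $E_1$ put $H=E_1-E$, so that $H'=D\ge0$. We will work on time intervals where, for some $\eta\in(0,1)$ and $s_0>0$,

$$H>0,\qquad K+A+2H\le(1-\eta)S,\qquad S\ge s_0.\tag{U}$$

**Lemma 4 (potential well).** *Suppose there is exactly one source, with exponent $k>2$, and the data are unstable. Choose $\xi\in[0,1)$ with $E_1:=\xi E_*>E(0)$. Then $S>A\ge A_*$ on $[0,T)$, and (U) holds with $\eta=(1-\xi)(1-2/k)$ and $s_0=A_*$.*

*Proof.* While $S>A$, the inequality $S\le C_*A^{k/2}$ gives $A\ge A_*$. At a first time with $S=A$ we would therefore have $E\ge(\frac12-\frac1k)A\ge E_*$. This is impossible because $E$ is nonincreasing. Finally,

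$$K+A+2H=2E_1+\tfrac2kS\le\big[\xi(1-\tfrac2k)+\tfrac2k\big]S=(1-\eta)S.\qquad\square$$

The next lemma is the argument of [8, 9] in a form that allows other multipliers.

**Lemma 5.** *Let $0<\sigma<1$ and $c_0,C_0>0$. On $[t_0,T)$, let $S$ be continuous and let $H,F$ be locally absolutely continuous. Suppose that*

$$H'\ge0,\qquad 0<H\le S,\qquad |F|\le C_0S^{1-\sigma},\qquad F'\ge c_0S-C_0H^{-\sigma}H'.$$

*Then $T-t_0\le CH(t_0)^{-\sigma}$. If $F(t_0)\ge0$, then also $\int_{t_0}^tS\le CS(t)^{1-\sigma}$. The constant $C$ depends only on $\sigma,c_0,C_0$.*

*Proof.* Set $Y=\frac{C_0}{1-\sigma}H^{1-\sigma}+F$ and $h=H(t_0)^{1-\sigma}$. Then $Y'\ge c_0S$ and $|Y|+h\le CS^{1-\sigma}$. Hence $Y'\ge c(|Y|+h)^{1/(1-\sigma)}$, and

$$c(T-t_0)\le\int_{\mathbb R}\frac{dy}{(|y|+h)^{1/(1-\sigma)}}=\frac{2(1-\sigma)}{\sigma}H(t_0)^{-\sigma}.$$

If $F(t_0)\ge0$, then $Y(t_0)\ge0$, so $c_0\int_{t_0}^tS\le Y(t)\le CS(t)^{1-\sigma}$. $\square$

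## 3. The boundary-layer multiplier

Let $d(x)=\operatorname{dist}(x,\Gamma)$. Fix $\theta>0$ such that $H^1(\Omega)\subset L^{2+2\theta}(\Omega)$, and put

$$B_\theta(v)=\|v\|_{2+\theta,\Gamma}^{2+\theta}.$$

This is finite on $V$ by (2.2).

**Lemma 6 (nonlinear Hardy inequality).** *There is a constant $C$ such that, for all $v\in V$ and $\tau>0$,*

$$\int_\Omega\min\Big\{\frac{v^2}{d^2},\ \frac{|v|^{2+2\theta}}{\tau^2}\Big\}\le C\Big(A(v)+\frac{B_\theta(v)}\tau\Big).$$

*Proof.* Replacing $v$ by $\tau^{-1/\theta}v$ reduces the claim to $\tau=1$.

First let $f\in C^1[0,h]$ and $M=2|f(0)|$. Where $|f(y)|>M$, we have $|f(y)|\le2|f(y)-f(0)|$. Hardy's inequality gives

$$\int_{\{|f|>M\}}\frac{f^2}{y^2}\,dy\le16\int_0^h|f'|^2dy.$$

Where $|f|\le M$, we use $\int_0^\infty\min\{M^2y^{-2},M^{2+2\theta}\}\,dy=2M^{2+\theta}$. Together these give

$$\int_0^h\min\Big\{\frac{f^2}{y^2},|f|^{2+2\theta}\Big\}dy\le16\int_0^h|f'|^2dy+2^{3+\theta}|f(0)|^{2+\theta}.\tag{3.1}$$

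A neighbourhood of $\Gamma$ in $\Omega$ is covered by finitely many subsets of $\Omega$ that, after a rotation, have the form

$$\{(x',\psi(x')+y):x'\in O,\ 0<y<h\}.$$

Here $\psi$ is Lipschitz, its graph lies in $\Gamma$, and $d\ge cy$. For $v\in C^1(\overline\Omega)$, apply (3.1) on each vertical segment and integrate in $x'$. On the rest of $\Omega$, $d$ is bounded below. Thus

$$\int_\Omega\min\{v^2d^{-2},|v|^{2+2\theta}\}\le C\|v\|_{H^1}^2+C\int_\Gamma|v|^{2+\theta}.$$

Density and Fatou's lemma extend this to $H^1(\Omega)$. For $v\in V$ it is the claim. $\square$

Given $\varepsilon\in(0,1)$ and $\tau>0$, put $R=e^{2/\varepsilon}$. Choose a nonincreasing $\chi\in C^1[0,\infty)$ with

$$\chi=1\text{ on }[0,\tau],\qquad\chi=0\text{ on }[R\tau,\infty),\qquad|s\chi'(s)|\le\varepsilon .$$

For example, take $\chi(s)=\chi_0(\frac\varepsilon2\log\frac s\tau)$, where $\chi_0\in C^1(\mathbb R)$ equals $1$ on $(-\infty,0]$, vanishes on $[1,\infty)$, and satisfies $-2\le\chi_0'\le0$.

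For $v\in V$ define

$$s=d|v|^\theta,\qquad Pv=\chi(s)v,\qquad\Lambda=\chi(s)+\theta s\chi'(s),\qquad G=\chi'(s)|v|^\theta v\,\nabla d .$$

**Lemma 7.** *The map $P:V\to V$ is continuous and preserves traces. Moreover,*

$$\nabla Pv=\Lambda\nabla v+G,\qquad-\theta\varepsilon\le\Lambda\le1,\tag{3.2}$$

$$\|G\|_2^2\le C\varepsilon^2\big(A(v)+\tau^{-1}B_\theta(v)\big),\tag{3.3}$$

$$\int_\Omega\chi(s)|v|^{2+2\theta}\le C\big((R\tau)^2A(v)+R\tau B_\theta(v)\big),\tag{3.4}$$

*with $C$ independent of $\varepsilon$ and $\tau$. If $u\in C(I;V)\cap C^1(I;L^2)$ on a time interval $I$, then $Pu$ lies in the same class and $(Pu)_t=\Lambda u_t$.*

*Proof.* The function $(y,z)\mapsto\chi(y|z|^\theta)z$ is $C^1$ on $[0,\infty)\times\mathbb R$, since it equals $z$ near $z=0$. As $d$ is Lipschitz and vanishes on $\Gamma$, both (3.2) and the trace statement hold for $v\in C^1(\overline\Omega)$.

The coefficients $\Lambda$ and $G$ depend continuously on the value of $v$. The first is bounded, and $|G|\le\|\chi'\|_\infty|v|^{1+\theta}$. Since $H^1\subset L^{2+2\theta}$, dominated convergence along subsequences shows that $v\mapsto\Lambda\nabla v+G$ is continuous from $H^1$ to $L^2$. By density, $P$ is continuous on $H^1$, satisfies (3.2), and preserves traces. In particular it maps $V$ to $V$.

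The chain rule in $t$, applied for almost every $x$, gives $(Pu)_t=\Lambda u_t$. This belongs to $C(I;L^2)$ by dominated convergence.

Finally, $|G|\le\varepsilon\mathbf 1_{\{s\ge\tau\}}|v|/d$. On $\{s\ge\tau\}$ the minimum in Lemma 6 equals $v^2/d^2$, which gives (3.3). For (3.4), apply Lemma 6 with $R\tau$ in place of $\tau$ and restrict the integral to $\{s\le R\tau\}$. $\square$

## 4. A blow-up criterion and the proof of Theorem 1

Put $B=\|u\|_{b,\Gamma}^b$, where $b=1+p/2$.

**Proposition 8.** *Given $\eta$ and $s_0$, there are $\zeta\in(0,\frac12]$, $\sigma\in(0,1)$ and $C$, independent of the solution, with the following property. Suppose (U) holds on $[t_0,T)$, and one of the following holds throughout that interval:*

- **(a)** *$q>q_c$ and $S_\Omega\le\zeta S$;*
- **(b)** *$p>p_c$ and $S_\Gamma+B\le\zeta S$;*
- **(c)** *$p>p_c$ and $\mu<\max\{b,q\}$.*

*Then $T-t_0\le CH(t_0)^{-\sigma}$. If $u_t(t_0)=0$, then also $\int_{t_0}^tS\le CS(t)^{1-\sigma}$.*

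Case (c) is the classical one, and is included for use in §6.

*Proof.* In each case we construct $\phi\in C([t_0,T);V)\cap C^1([t_0,T);L^2)$ and exponents $r>\max\{2,m\}$, $\ell>\mu$ such that

$$Q(\phi)\ge\frac\eta2S,\qquad\|\phi\|_r\le CS^{1/r},\qquad\|\phi\|_{\ell,\Gamma}\le CS^{1/\ell}.\tag{4.1}$$

We use repeatedly that $K,A\le(1-\eta)S$.

**Case (a).** Since $q>2$, we have $\delta>0$. Take

$$\theta=q-2,\qquad\tau=1,\qquad\phi=Pu,\qquad r=2q-2,\qquad\ell=q .$$

The condition $q>q_c$ says exactly that $r>\max\{2,m\}$ and $\ell>\mu$.

Here $B_\theta=S_\Gamma/\delta$. So (3.3) gives $\|G\|_2\le C\varepsilon S^{1/2}$, with $C$ independent of $\varepsilon$. The function $\phi$ has the same trace as $u$, and $u\phi\ge0$. Therefore

$$Q(\phi)\ge-\theta\varepsilon K-A-A^{1/2}\|G\|_2+S_\Gamma\ge(\eta-\zeta-C\varepsilon)S .$$

Fix $\varepsilon$ and $\zeta$ with $\zeta+C\varepsilon\le\eta/2$. Then (3.4) gives $\|\phi\|_r^r\le CS$. Also $\|\phi\|_{q,\Gamma}^q\le S/\delta$. This proves (4.1).

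**Case (b).** Since $p>2$, we have $\gamma>0$. Take

$$\theta=\frac{p-2}2,\qquad\tau=\frac\varepsilon R,\qquad\phi=u-Pu,\qquad r=p .$$

The trace of $\phi$ vanishes, so any $\ell>\mu$ will do. Also $|\phi|\le|u|$, so $\|\phi\|_p^p\le S/\gamma$.

Here $B_\theta=B$. If $\zeta\le\tau$, then (3.3) and (3.4) give

$$\|G\|_2\le C\varepsilon S^{1/2},\qquad\int_\Omega\chi(s)|u|^p\le C\varepsilon S,$$

with $C$ independent of $\varepsilon$. Since $0\le1-\Lambda\le1+\theta\varepsilon$,

$$Q(\phi)\ge-(1+\theta\varepsilon)A-A^{1/2}\|G\|_2+S_\Omega-\gamma\int_\Omega\chi(s)|u|^p\ge(\eta-\zeta-C\varepsilon)S .$$

Fix $\varepsilon$ with $C\varepsilon\le\eta/4$, and then $\zeta\le\min\{\tau,\eta/4\}$.

**Case (c).** Take $\phi=u$, $r=p$ and $\ell=\max\{b,q\}$. Then $Q(u)=K-A+S\ge\eta S$ and $\|u\|_p^p\le S/\gamma$. By (2.2), $B\le C\|u\|_p^{p/2}A^{1/2}\le CS$. If $q>b$, then $\delta>0$ and $\|u\|_{q,\Gamma}^q\le S/\delta$. So (4.1) holds.

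**Conclusion.** By (4.1), $\phi$ is admissible on compact time intervals. Put $F=(u_t,\phi)$ and

$$\sigma=\min\Big\{\frac12-\frac1r,\ \frac{r-m}{r(m-1)},\ \frac{\ell-\mu}{\ell(\mu-1)}\Big\}.\tag{4.2}$$

Since $S\ge s_0$, we have $|F|\le CS^{1/2+1/r}\le CS^{1-\sigma}$. By (2.1) and Hölder's inequality,

$$F'\ge\frac\eta2S-CD^{1-1/m}S^{1/r}-CD^{1-1/\mu}S^{1/\ell}.$$

Young's inequality and the bound $S\ge\max\{s_0,H\}$ give

$$CD^{1-1/m}S^{1/r}=CS^{1/m}\Big(DS^{-\frac{r-m}{r(m-1)}}\Big)^{1-1/m}\le\frac\eta8S+C'H^{-\sigma}D .$$

The same estimate holds with $(\mu,\ell)$ in place of $(m,r)$. Thus $F'\ge\frac\eta4S-CH^{-\sigma}H'$, and Lemma 5 applies. $\square$

**Proof of Theorem 1.** Lemma 4 gives (U). Since $S_\Omega=0$, Proposition 8(a) applies on $[0,T)$. If $E(0)<0$, take $\xi=0$. Then $H=-E$, and $\eta,s_0$ do not depend on the data. Formula (4.2) with $r=2q-2$ and $\ell=q$ is the stated exponent. $\square$

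## 5. Proof of Theorem 2

To use Proposition 8(b), we must show that $B/S\to0$ for a hypothetical global solution. This will follow from a monotonicity formula.

The formula is close to one of Liao and Zhang [12] for $p$-Laplacian damping. They also use a shifted displacement, a weighted functional and the monotonicity of the damping. Their argument needs the damping norm to control the $L^2$ norm, and the source exponent to exceed the damping exponent. We need neither. Our weight is an explicit function of time, as in the similarity-variable functionals of [1].

**Lemma 9.** *Let $w\in V$, and suppose $v=u-w$ is admissible on compact time intervals. Suppose that, for some $\rho>2$,*

$$Q(v)\ge\big(1+\tfrac\rho2\big)K+\rho H.\tag{5.1}$$

*For $\lambda_0>0$ put*

$$\omega=\min\Big\{\frac{\rho-2}2,\ \frac{\rho-m}{m-1},\ \frac{\rho-\mu}{\mu-1}\Big\},\qquad\lambda(t)=\frac{\lambda_0}{1-\omega\lambda_0t},$$

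$$Z=H+\lambda(u_t,v)-\frac{\rho-\omega}2\lambda^2\|v\|_2^2-\frac\alpha m\lambda^{m-1}\|v\|_m^m-\frac\beta\mu\lambda^{\mu-1}\|v\|_{\mu,\Gamma}^\mu .$$

*Then $Z'\ge\rho\lambda Z$ for almost every $t<T$ with $\omega\lambda_0t<1$. The number $\omega$ may be negative.*

*Proof.* Every term of $Z$ is locally absolutely continuous, and $\lambda'=\omega\lambda^2$. Using $H'=D$, (2.1) and (5.1), we obtain

$$Z'-\rho\lambda Z\ge\lambda I_0+\alpha\int_\Omega I_m+\beta\int_{\Gamma_1}I_\mu,$$

where

$$I_0=\big(1+\tfrac\rho2\big)K-2(\rho-\omega)\lambda(u_t,v)+(\rho-\omega)\big(\tfrac\rho2-\omega\big)\lambda^2\|v\|_2^2$$

and, for $k\in\{m,\mu\}$,

$$I_k=|u_t|^k-g_k(u_t)\,\lambda v-g_k(\lambda v)\,u_t+\frac{\rho-(k-1)\omega}k|\lambda v|^k .$$

The quadratic form $I_0$ is nonnegative, because $\rho-\omega>0$ and

$$\big(1+\tfrac\rho2\big)\big(\tfrac\rho2-\omega\big)-(\rho-\omega)=\tfrac\rho2\big(\tfrac\rho2-1-\omega\big)\ge0 .$$

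Since $\rho-(k-1)\omega\ge k$, we also have

$$I_k\ge\big(g_k(u_t)-g_k(\lambda v)\big)(u_t-\lambda v)\ge0.\qquad\square$$

**Proof of Theorem 2.** Suppose $T=\infty$. Take $\xi$, $E_1$ and $H$ from Lemma 4. Fix $\rho\ne\mu$ with

$$\max\{b,m\}<\rho<p .$$

*Step 1: verification of (5.1).* We have $\rho E_1=\xi\big[(\frac\rho2-1)+(1-\frac\rho p)\big]A_*$ and $S>A\ge A_*$. Therefore

$$Q(u)-\big(1+\tfrac\rho2\big)K-\rho H=\big(\tfrac\rho2-1\big)A+\big(1-\tfrac\rho p\big)S-\rho E_1\ge(1-\xi)\big(1-\tfrac\rho p\big)S.\tag{5.2}$$

The trace of $u_0$ need not lie in $L^\mu$, so $u$ itself may not be admissible. Let

$$w=u_0-\max\{-L,\min\{u_0,L\}\},\qquad v=u-w.$$

Then $w\in V$, and $w\to0$ in $H^1$ as $L\to\infty$. The function $v(0)$ is bounded, and $v(t)=v(0)+\int_0^tu_t$. By property (i), $v$ is admissible. Moreover,

$$|Q(v)-Q(u)|\le C\|w\|_{H^1}\big(A^{1/2}+S^{1-1/p}\big)\le C\|w\|_{H^1}S .$$

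So (5.1) holds for all $t\ge0$ once $L$ is large.

*Step 2: growth of $S$.* Choose $\lambda_0$ so small that $Z(0)>0$. This is possible because $Z(0)\to H(0)>0$ as $\lambda_0\to0$. Since $\omega\neq0$, Lemma 9 gives $Z(t)\ge Z(0)(\lambda/\lambda_0)^{\rho/\omega}$.

As $\rho-\omega>1$, the second and third terms of $Z$ sum to at most $K/2$. Hence, for some $c>0$,

$$c\lambda^{\rho/\omega}+\frac\beta\mu\lambda^{\mu-1}\|v\|_{\mu,\Gamma}^\mu\le H+\frac K2\le S.\tag{5.3}$$

*Step 3: the case $\mu<\rho$.* Here $\omega>0$, so $\lambda\to\infty$ as $t\uparrow1/(\omega\lambda_0)$. By (5.3), $S$ is unbounded on a bounded interval. This contradicts its continuity on $[0,\infty)$.

*Step 4: the case $\mu>\rho$.* Here $\beta>0$ and $\omega=-(\mu-\rho)/(\mu-1)<0$. Thus $\lambda$ is defined for all $t\ge0$ and tends to zero.

The first term of (5.3) gives $S\to\infty$ and $\lambda^{1-\mu}\le CS^{(\mu-\rho)/\rho}$. The second term then gives

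$$\|v\|_{\mu,\Gamma}^\mu\le C\lambda^{1-\mu}S\le CS^{\mu/\rho}.$$

Since $b<\rho<\mu$,

$$B\le C\big(\|w\|_{b,\Gamma}^b+\|v\|_{\mu,\Gamma}^b\big)\le C\big(1+S^{b/\rho}\big)=o(S)\qquad(t\to\infty).$$

As $S_\Gamma=0$, Proposition 8(b) applies on $[t_0,\infty)$ for large $t_0$. It says that this interval has finite length, a contradiction. $\square$

## 6. Proof of Theorem 3

### 6.1. The global bound

Assume $p\le p_c$ and $q\le q_c$. Then either $2q-2\le p_c$, or $2<q\le\mu$. Define

$$U=\|u\|_p^p+\begin{cases}\|u\|_{2q-2}^{2q-2}&\text{if }2q-2\le p_c,\\ \|u\|_{q,\Gamma}^q&\text{otherwise.}\end{cases}$$

There is $M>1$ such that

$$\tfrac1pS_\Omega+\tfrac1qS_\Gamma\le\tfrac14A+(M-1)U.$$

In the first case this follows from (2.2) and Young's inequality, and in the second it is immediate. Hence

$$W:=1+E+MU\ge1+\tfrac12K+\tfrac14A+U .$$

Each interior term of $U$ has the form $\|u\|_k^k$, where either $k=2$, or $2<k\le m$ and so $\alpha>0$. In both cases $\|u_t\|_k^k\le C(1+K+D)$. The term is therefore locally absolutely continuous, and for every $\varepsilon>0$,

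$$\frac d{dt}\|u\|_k^k\le k\|u\|_k^{k-1}\|u_t\|_k\le\varepsilon(1+K+D)+C_\varepsilon\|u\|_k^k .$$

The boundary term, when present, obeys the same estimate, because then $q\le\mu$ and $\beta>0$. Taking $\varepsilon=1/(2M)$ gives $W'=-D+MU'\le CW$. Gronwall's inequality proves part 1.

### 6.2. Blow-up

Assume $p>p_c$ or $q>q_c$. We distinguish three exhaustive cases, which match those of Proposition 8. In each we define an error term $X$.

| Case | Exponents | $X$ |
|---|---|---|
| (a) | $p\le p_c$, $q>q_c$ | $S_\Omega$ |
| (b) | $p>p_c$, $\mu\ge\max\{b,q\}$ | $S_\Gamma+B$ |
| (c) | $p>p_c$, $\mu<\max\{b,q\}$ | $S_\Gamma$ if $q=2$, and $0$ if $q>2$ |

Take $u_1=0$ and $H=-E$. All constants below are independent of the large parameter $N$.

**The data.** In cases (b) and (c), take $u_0=N\varphi$ with $0\ne\varphi\in C_c^\infty(\Omega)$. Since $p>2$, we have $H(0)\to\infty$.

In case (a), choose a smooth $\varphi$ that vanishes on $\Gamma_0$ but not identically on $\Gamma_1$. Put

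$$u_0=N\varphi\,\big(1-\varepsilon_0N^{q-2}d\big)_+ .$$

Since $|\{d<h\}|\le Ch$, we have

$$A(u_0)\le CN^2+C\varepsilon_0N^q,\qquad S_\Gamma(u_0)=cN^q,\qquad\|u_0\|_p^p\le C\varepsilon_0^{-1}N^{p+2-q},$$

with $c,C>0$ independent of $\varepsilon_0$. Fix $\varepsilon_0$ small. Then $H(0)\ge c'N^q$ for large $N$. Since $p\le p_c<2q-2$, it follows that

$$\|u_0\|_p^p=o(H(0))\qquad(N\to\infty).\tag{6.1}$$

**Reduction to a bound on $X$.** We may assume $H(0)\ge1$. At all times,

$$K+A+2H=\tfrac2pS_\Omega+\tfrac2qS_\Gamma\le S.\tag{6.2}$$

Let $\eta$ be half the smallest positive number among $1-2/p$ and $1-2/q$. If $X\le S/2$, then at least half of $S$ comes from sources with exponent greater than $2$. In that event (U) holds with this $\eta$ and $s_0=1$. Let $\zeta$ and $\sigma$ be the corresponding constants of Proposition 8.

We claim that there is $t_1\in(0,1]$ such that, for all large $N$,

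$$X<\zeta S\quad\text{on }[0,\min\{T,t_1\}).\tag{6.3}$$

Given this, Proposition 8 yields $\min\{T,t_1\}\le CH(0)^{-\sigma}$. The right side tends to zero. So $T\le T_N:=CH(0)^{-\sigma}$ for large $N$, which proves part 2.

**Proof of (6.3) in case (c).** Only $q=2$ needs an argument. By (2.2) and (6.2),

$$X\le C\|u\|_2A^{1/2}\le CS^{1/p+1/2}.$$

This is less than $\zeta S$ for large $N$, because $p>2$ and $S\ge H(0)\to\infty$.

**Proof of (6.3) in case (b).** Here $\mu>2$, so $\beta>0$. The trace of $u_0$ is zero, and $\int_0^tD\le H(t)$. Hence

$$\|u(t)\|_{\mu,\Gamma}\le Ct^{1-1/\mu}H(t)^{1/\mu}.$$

For $2\le k\le\mu$ and $t\le1$, this gives $\|u(t)\|_{k,\Gamma}^k\le CtH(t)$, since $H\ge1$ and $k(1-1/\mu)\ge1$. Taking $k=b$ and $k=q$ gives $X\le CtS$. Now choose $t_1$ small.

**Proof of (6.3) in case (a).** If $p>2$, then $p\le m$ and $\alpha>0$. The preceding argument, applied in $\Omega$, and (6.1) give

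$$X\le C\|u_0\|_p^p+CtH\le\big(o(1)+Ct\big)S,$$

which suffices.

If $p=2$, then (6.3) holds at $t=0$ by (6.1). Suppose $t_*<\min\{T,t_1\}$ is the first time at which $X=\zeta S$. Proposition 8(a) applies on $[0,t_*)$, and $u_t(0)=0$. By its last assertion and continuity,

$$\int_0^{t_*}K\le\int_0^{t_*}S\le CS(t_*).$$

Therefore

$$X(t_*)\le2\gamma\|u_0\|_2^2+2\gamma t_*\int_0^{t_*}K\le\big(o(1)+Ct_1\big)S(t_*).$$

For small $t_1$ and large $N$, this contradicts the choice of $t_*$. The proof of Theorem 3 is complete. $\square$

## 7. A consequence for the Cauchy problem

Lemma 9 does not use the boundedness of $\Omega$. It therefore applies to

$$u_{tt}-\Delta u+g_m(u_t)=g_p(u)\quad\text{in }(0,T)\times\mathbb R^n,\tag{7.1}$$

with weak solutions defined as in §2, $V=H^1(\mathbb R^n)$, and no boundary terms.

For $2<m<p$, Todorova [15] proved blow-up for compactly supported data of negative energy when $m-1>n(p-1)/(n+p)$. In the remaining range her result requires sufficiently negative energy. Neither this restriction nor compact support is needed.

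**Corollary 10.** *Let $m>1$ and $p>\max\{2,m\}$, with $p\le2n/(n-2)$ if $n\ge3$. Every weak solution of (7.1) on $[0,T)$ with $E(0)<0$ has $T<\infty$.*

*Proof.* Take $H=-E$ and $\max\{2,m\}<\rho<p$. Then $A\le S$ and $S\ge pH(0)>0$, and (5.2) holds with $\xi=E_1=0$.

Choose $w$ small in $H^1$ with $u_0-w\in C_c^\infty(\mathbb R^n)$. As in Step 1 of §5, $v=u-w$ is admissible and satisfies (5.1). Here $\beta=0$ and $\mu=2$, so $\omega>0$. Steps 2 and 3 give $T\le1/(\omega\lambda_0)$. $\square$
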